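\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\Sph{\mathbb S^{N-1}}
\newcommand\cN{\mathcal N}
\newcommand\cL{\mathcal L}
\newcommand\bB{\overline B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Spreading shape without radial symmetry]{Spreading shape of the nonlocal Fisher-KPP equation with a free boundary and without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal diffusion model with free boundaries of Cao, Du, Li and Li \cite{CDLL} is well understood on the line, where its speed was found by Du, Li and Zhou \cite{DLZ}, and under radial symmetry, by the work of Du and Ni \cite{DN1,DN2}. The problem without symmetry has remained open, starting with the law that moves the boundary. We treat it in every dimension, for anisotropic kernels and for initial ranges that need not be convex or connected. We express the flux condition as a pointwise law, which reduces to the known ones in the symmetric cases. We then prove global existence and uniqueness, a spreading-vanishing dichotomy, and convergence of the rescaled range to a Wulff shape built from one-dimensional semi-waves. This shape is bounded exactly when the kernel has a finite first moment. Otherwise spreading accelerates along a linear subspace and keeps a finite speed across it.
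\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlocal counterpart, in $\R^N$, of the free boundary problem
\begin{equation}\label{local}
u_t=d\Delta u+f(u)\ \mbox{ in }\Omega(t),\qquad u=0,\quad V=-\mu\nabla u\cdot\nu\ \mbox{ on }\partial\Omega(t).
\end{equation}
Here $u$ is the density of an invading species and $\Omega(t)$ is its range. The outer unit normal is $\nu$, the normal velocity is $V$, and $d,\mu$ are positive constants. Du and Lin \cite{DL} introduced \eqref{local} for $N=1$ and showed that the species either vanishes in a bounded range or spreads at a definite speed. For general ranges in $\R^N$, weak solutions were constructed by Du and Guo \cite{DG}. Du, Matano and Wang \cite{DMW} then obtained the dichotomy and the asymptotically spherical shape, with the help of a reflection argument.

In the nonlocal model of \cite{CDLL} (see also \cite{CQW} for $f=0$), the density vanishes outside an interval $(g(t),h(t))$ and solves $u_t=dJ*u-du+f(u)$ inside. The right end point moves by
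\begin{equation}\label{law1}
h'(t)=\mu\int_{g(t)}^{h(t)}\int_{h(t)}^{\infty}J(x-y)u(t,x)\,dy\,dx,
\end{equation}
and the left one symmetrically. Du, Li and Zhou \cite{DLZ} determined the spreading speed by solving a semi-wave problem. They proved that it is finite if and only if $J$ has a finite first moment. Du and Ni \cite{DN1,DN2} extended the theory to radial kernels and radial data in $\R^N$. In that case $\Omega(t)=B_{h(t)}$ and
\begin{equation}\label{lawrad}
h'(t)=\frac{\mu}{|\partial B_{h(t)}|}\int_{B_{h(t)}}\int_{\R^N\setminus B_{h(t)}}J(x-y)u(t,x)\,dy\,dx .
\end{equation}
A fractional version on the line is studied in \cite{CDN}.

In all these works the free boundary is described by one or two functions of time. To our knowledge, no theory is available for a general range. The first obstacle is that \eqref{lawrad} only prescribes the total flux, and it is symmetry that distributes this flux over the boundary. The purpose of this paper is to remove the symmetry from the kernel, the range and the initial density.

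We count each jump at the place where its straight path crosses the boundary. This gives the problem
\begin{equation}\label{main}
\begin{cases}
u_t=dJ*u-du+f(u), & t>0,\ x\in\Omega(t),\\
u=0, & t>0,\ x\notin\Omega(t),\\
V=H[u](t,z,\nu), & t>0,\ z\in\partial\Omega(t),\\
\Omega(0)=\Omega_0,\quad u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where
\begin{equation}\label{H}
H[u](t,z,p):=\mu\int_{\R^N}(y\cdot p)_+\,J(y)\int_0^1u(t,z-\theta y)\,d\theta\,dy .
\end{equation}
This is the Stefan condition for the nonlocal operator. Indeed, the field $F(z)=\int yJ(y)\int_0^1u(z-\theta y)\,d\theta\,dy$ satisfies $J*u-u=-\operatorname{div}F$, so it plays the role of $-\nabla u$. (Such fields are classical in nonlocal mechanics; see \cite{LS}.) When $\Omega(t)$ is convex, the boundary condition in \eqref{main} reads $V=\mu F\cdot\nu$, as in \eqref{local}. In that case a segment leaving $\Omega(t)$ crosses the boundary once, and the map $(z,\theta)\mapsto z-\theta y$ has Jacobian $y\cdot\nu$. Hence
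\begin{equation}\label{flux}
\int_{\partial\Omega(t)}H[u](t,z,\nu)\,dS_z=\mu\int_{\Omega(t)}\int_{\R^N\setminus\Omega(t)}J(x-y)u(t,x)\,dy\,dx,
\end{equation}
and we recover \eqref{lawrad}. For $N=1$ we recover \eqref{law1}. On a nonconvex range, the positive part in \eqref{H} means that only outward crossings are counted. This modelling choice keeps the range expanding, as it does in \cite{CDLL}.

Throughout the paper we assume the following.
\begin{description}
\item[(J)] $J\in C(\R^N)$ is even and nonnegative, $J(0)>0$ and $\int J=1$. Moreover $J(x)\le\bar J(|x|)$ for a bounded nonincreasing function $\bar J$ with $\int_{\R^N}\bar J(|x|)dx<\infty$.
\item[(f)] $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f>0$ in $(0,1)$, $f'(0)>0>f'(1)$, and $f(u)/u$ is nonincreasing.
\item[(I)] $\Omega_0\ne\emptyset$ is bounded and is a union of open balls of one radius. The function $u_0$ is Lipschitz on $\R^N$, positive in $\Omega_0$ and zero elsewhere.
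\end{description}
Condition {\bf (I)} allows every bounded open set with $C^2$ boundary. Parts of the range may collide, so the boundary cannot be expected to stay smooth. Solutions are understood in the sense of Definition \ref{def} below.

\begin{theorem}\label{thm1}
Problem \eqref{main} has a unique solution, defined for all $t\ge0$. The density $u$ is locally Lipschitz in $(t,x)$. The arrival time $T(x)$ of the range is locally Lipschitz on the open set where it is finite, and for $t>0$,
\[
\Omega(t)=\{u(t,\cdot)>0\}=\{T<t\},\qquad \partial\Omega(t)=\{T=t\}.
\]
At each point $z$ where $0<T(z)<\infty$ and $T$ is differentiable, we have $\nabla T\neq0$, and the law $V=H[u](T(z),z,\nu)$ holds with $\nu=\nabla T/|\nabla T|$ and $V=1/|\nabla T|$.
\end{theorem}

By the coarea formula, for almost every $t$ the free boundary has finite area and the law holds almost everywhere on it.

Put $\cL\psi:=dJ*\psi-d\psi+f'(0)\psi$. For a bounded measurable set $D$ with $|D|>0$, let $\lambda_1(D)$ be the supremum of $\int\psi\cL\psi$ over all $\psi$ that vanish outside $D$ and have $\|\psi\|_2=1$.

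\begin{theorem}\label{thm2}
Exactly one of the following happens as $t\to\infty$.
\begin{itemize}
\item[(i)] \underline{\rm Spreading:} $\Omega(t)$ increases to $\R^N$ and $u(t,\cdot)\to1$ locally uniformly.
\item[(ii)] \underline{\rm Vanishing:} $\bigcup_{t>0}\Omega(t)$ is bounded and $\|u(t,\cdot)\|_\infty\to0$.
\end{itemize}
Spreading happens if and only if $\lambda_1(\overline{\Omega(t)})>0$ for some $t$. In particular it happens if $d\le f'(0)$, or if $\Omega_0$ contains a large enough ball.
\end{theorem}

The spreading shape is described through the semi-wave problem for a kernel $j$ on $\R$:
\begin{equation}\label{sw}
\begin{cases}
\displaystyle d\int_{-\infty}^0j(r-s)\phi(s)ds-d\phi(r)+c\phi'(r)+f(\phi(r))=0,\qquad r<0,\\[2mm]
\displaystyle \phi(0)=0,\qquad c=\mu\int_{-\infty}^0\int_0^\infty j(r-s)\phi(r)\,ds\,dr .
\end{cases}
\end{equation}
We use the following result of Du, Li and Zhou; see Theorem 1.2 and Section 4, in particular Lemma 4.3, in the arXiv version of \cite{DLZ}.

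\begin{proposition}\label{prop}
Let $j$ be bounded, continuous, even and nonnegative, with $j(0)>0$ and $\int j=1$.
\begin{itemize}
\item[(a)] If $\int|s|j(s)ds<\infty$, then \eqref{sw} has exactly one solution $(c,\phi)\in(0,\infty)\times C^1((-\infty,0])$ with $\phi$ nonincreasing and $\phi(-\infty)=1$. This $\phi$ is strictly decreasing.
\item[(b)] If $\int|s|j(s)ds=\infty$, there are continuous, even, compactly supported kernels $0\le j_n\le j$ with $j_n(0)>0$, and solutions $(c_n,\phi_n)$ of \eqref{sw} with $j_n$ in place of $j$, such that $\phi_n\in C^1((-\infty,0])$ is strictly decreasing, $1\ge\phi_n(-\infty)\to1$ and $c_n\to\infty$.
\end{itemize}
\end{proposition}

For $e\in\Sph$, the marginal $J_e(s):=\int_{e^\perp}J(se+y)dy$ satisfies these hypotheses, by {\bf (J)} and dominated convergence. Let $c_0(e)$ be the speed in (a) for $j=J_e$, and let $c_0(e)=\infty$ in case (b). Define
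\[
W:=\{x\in\R^N:\ x\cdot e\le c_0(e)\ \mbox{ for all }e\in\Sph\},\qquad
E:=\Big\{p\in\R^N:\int|y\cdot p|J(y)dy<\infty\Big\}.
\]
The set $E$ is a linear subspace, and $c_0(e)<\infty$ exactly when $e\in E$. Thus $W=W_0+E^\perp$, where $W_0=W\cap E$ is compact and convex.

\begin{theorem}\label{thm3}
Suppose that spreading happens. Then $0$ is an interior point of $W$, and the following hold.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, we have $\Omega(t)\subset(1+\epsilon)tW$ for all large $t$.
\item[(ii)] For every compact set $\mathcal C\subset\operatorname{int}W$, we have $\sup_{x\in t\mathcal C}|u(t,x)-1|\to0$ as $t\to\infty$. In particular $t\mathcal C\subset\Omega(t)$ for all large $t$.
\end{itemize}
\end{theorem}

So $\overline{\Omega(t)}/t$ converges to the convex body $W$ when $\int|y|J(y)dy<\infty$, while $W=\R^N$ when $E=\{0\}$. These are the only possibilities for radial kernels. For anisotropic kernels there are intermediate cases. For example, if $N=2$ and $J$ is a multiple of
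\[
(1+|x|^2)^{-5/4}\exp\big(-x_2^4/(1+x_1^2)\big),
\]
then $E$ is the $x_2$-axis and $W$ is a strip. The range accelerates in $x_1$ and has a finite speed in $x_2$. We do not determine the rate of acceleration for such kernels.

Theorem \ref{thm3} should be compared with the results for equations without a free boundary. There the limiting shape goes back to Weinberger \cite{W}; see \cite{Rossi} for general reactions and \cite{GLL} for nonlocal diffusion with exponentially bounded kernels.

We now indicate the origin of our methods. From \cite{DLZ} we take the plan of using multiples of a semi-wave as barriers, with truncated kernels when the first moment is infinite. We also follow \cite{DLZ} in using monotone iteration for existence. The description of a front as a reachable set comes from control theory; see \cite{ACM} for its use with a nonlocal velocity. Comparing an expanding front with its own time shift is in the spirit of \cite{BSS}, and passing from moving balls to a global shape is in the spirit of \cite{BS,Rossi}.

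Two points need new arguments. The first is uniqueness, because $H[u]$ may vanish in some directions and is not known in advance to be Lipschitz in $z$. We handle this by rescaling time and amplitude together. The second is the dichotomy. No reflection argument is available, so we must rule out a range that escapes to infinity along thin fingers. We do so by an $L^3$ estimate for $\int_0^\infty u\,dt$.

The paper is arranged as follows. Theorem \ref{thm1} is proved in Section 2 and Theorem \ref{thm2} in Section 3. In Section 4 we use the semi-waves to prove Theorem \ref{thm3}. Section 5 deals with radial kernels, for which the free boundary is trapped between two time shifts of a radial one.

\section{A unique global solution}

We set $f(u)=0$ for $u<0$ and write $\cN[u]:=dJ*u-du+f(u)$. By {\bf (f)}, for $u\ge0$ and a constant $\omega\ge1$,
\begin{equation}\label{sub}
\cN[\omega u]\le\omega\cN[u],\qquad \cN[u]\le\cL u .
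\end{equation}
We fix $r_*,c_J>0$ such that $J\ge c_J$ on $\bB_{8r_*}$, and put
\[
M:=\max\{1,\|u_0\|_\infty\},\qquad b:=d+\max_{[0,M]}|f'|,\qquad K_0:=\overline{\Omega_0}.
\]
Then $\cN[u]\ge dJ*u-bu$ whenever $0\le u\le M$.

\subsection{The notion of solution}
The substitution $w=\theta y$ turns \eqref{H} into
\[
H[u](t,z,p)=\mu\int(w\cdot p)_+G(w)u(t,z-w)dw,\qquad G(w):=\int_1^\infty s^{N-1}J(sw)ds .
\]
We have
\begin{equation}\label{G}
\begin{gathered}
\int_{B_R}|w|G(w)dw=\int\min\{|y|,R\}J(y)dy\le R,\\
|w|G(w)\le C|w|^{1-N},\qquad G\ge c_J\ \mbox{ on }\bB_{4r_*}.
\end{gathered}
\end{equation}
A segment meets $\bB_\rho$ in a length of at most $2\rho$. So if $u(t,\cdot)$ vanishes outside $\bB_\rho$, then \eqref{H} gives
\begin{equation}\label{speed}
|H[u](t,z,p)|\le2\mu\rho\|u(t,\cdot)\|_\infty|p| .
\end{equation}

We call a measurable function $u\ge0$ a \emph{density} if, on each bounded time interval, it is bounded, has bounded support and is Lipschitz in $t$ uniformly in $x$. For a density, $H[u]$ is Lipschitz in $t$ by \eqref{speed}. It is continuous in $z$ because $|w|G$ is locally integrable. Both statements are uniform for $|p|=1$. As a function of $p$, it is nonnegative, convex and positively homogeneous. Hence it is the support function of a compact convex set $Z[u](t,z)$, which contains $0$ and depends continuously on $(t,z)$.

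A Lipschitz path $\gamma$ is \emph{$u$-admissible} if $\gamma'(t)\in Z[u](t,\gamma(t))$ for almost every $t$. Equivalently,
\begin{equation}\label{adm}
(\gamma(t_2)-\gamma(t_1))\cdot p\le\int_{t_1}^{t_2}H[u](t,\gamma(t),p)dt\qquad\mbox{for all }t_1<t_2,\ p\in\R^N .
\end{equation}
Let $\mathcal R[u](t)$ be the set of end points $\gamma(t)$ of $u$-admissible paths with $\gamma(0)\in K_0$. It increases with $t$ and with $u$. It is compact by \eqref{adm} and the Arzel\`a--Ascoli theorem, and it grows at a locally bounded speed by \eqref{speed}.

\begin{definition}\label{def}
A \emph{solution} of \eqref{main} is a pair $(u,K)$ such that $u$ is a density, $K(t)=\mathcal R[u](t)$, and
\begin{equation}\label{int}
u(t,x)=u_0(x)+\int_0^t\mathbf 1_{K(s)}(x)\,\cN[u](s,x)\,ds\qquad\mbox{for all }t\ge0,\ x\in\R^N .
\end{equation}
We put $T(x):=\inf\{t:x\in K(t)\}$, so that $K(t)=\{T\le t\}$, and $\Omega(t):=\{T<t\}$ for $t>0$.
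\end{definition}

The next two lemmas are used repeatedly.

\begin{lemma}\label{order}
Let $\underline u,\overline u$ be bounded and measurable on $[t_0,t_1]\times\R^N$, and Lipschitz in $t$ uniformly in $x$. Suppose $\underline u\le\overline u$ at $t=t_0$. Suppose also that for every $x$, and almost every $t$ with $\underline u(t,x)>\overline u(t,x)$, we have $\underline u_t\le\cN[\underline u]$ and $\overline u_t\ge\cN[\overline u]$. Then $\underline u\le\overline u$.
\end{lemma}
\begin{proof}
Let $m(t):=\sup_x(\underline u-\overline u)_+$. Where $\underline u>\overline u$ we have $(\underline u-\overline u)_t\le Cm(t)$. Hence $m(t)\le C\int_{t_0}^tm$, and $m\equiv0$.
\end{proof}

Comparison with the ODE $v'=f(v)$ shows that every solution satisfies
\begin{equation}\label{bound}
u\le M,\qquad\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le1 .
\end{equation}

\begin{lemma}\label{ball}
Let $(u,K)$ be a solution, and let $B(t)=\bB(y(t),R(t))$, where $y$ and $R>0$ are $C^1$ on $[t_1,t_2]$. Suppose that $B(t_1)\subset K(t_1)$ and
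\[
H[u](t,y(t)+R(t)\nu,\nu)>y'(t)\cdot\nu+R'(t)\qquad\mbox{for }t\in[t_1,t_2],\ \nu\in\Sph .
\]
Then $B(t)\subset K(t)$ for $t\in[t_1,t_2]$.
\end{lemma}
\begin{proof}
For $z\ne y(t)$ put $\nu=(z-y(t))/|z-y(t)|$ and
\[
X(t,z):=\mu\int_{w\cdot\nu>0}w\,G(w)u(t,z-w)dw .
\]
Then $X\in Z[u]$ and $X\cdot\nu=H[u](t,z,\nu)$. We multiply $X$ by a continuous cut-off with values in $[0,1]$, equal to $0$ near $y(t)$ and to $1$ near $\partial B(t)$. The resulting field is bounded and continuous, and still takes values in $Z[u]$.

By Peano's theorem, any point of $B(t)$ is the end point of an integral curve $\gamma$ defined on $[t_1,t]$. The function $|\gamma-y|-R$ has a positive derivative at each of its zeros, and it is nonpositive at time $t$. So it is nonpositive at time $t_1$. Thus $\gamma(t_1)\in K(t_1)$, which gives $\gamma(t)\in K(t)$.
\end{proof}

We record a special case. Suppose that $0<r\le r_*$, $\bB(y,r)\subset K(t_1)$, and $u\ge m>0$ on $[t_1,t_2]\times B(y,r/2)$. By \eqref{G} and Lemma \ref{ball}, there is $c=c(m,r)>0$ such that for $t\in[t_1,t_2]$,
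\begin{equation}\label{push}
\begin{gathered}
J*u(t,\cdot)\ge c\ \mbox{ on }\bB(y,2r_*),\\
\bB(y,r+c(t-t_1))\subset K(t)\ \mbox{ as long as }r+c(t-t_1)\le2r_* .
\end{gathered}
\end{equation}

\subsection{Existence by monotone iteration}

\begin{lemma}\label{exist}
Problem \eqref{main} has a solution defined for all $t\ge0$.
\end{lemma}
\begin{proof}
Choose $\rho_0$ with $K_0\subset\bB_{\rho_0}$. Put $\rho(t)=\rho_0e^{2\mu Mt}$ and $K^0(t)=\bB_{\rho(t)}$. Given $K^n$, let $u^n$ solve \eqref{int} with $K^n$ in place of $K$. The contraction principle gives a local solution. By Lemma \ref{order} it stays in $[0,M]$, so it is global. We then define $K^{n+1}:=\mathcal R[u^n]$.

By \eqref{speed}, $u^0$-admissible paths have speed at most $\rho'(t)$, so $K^1\subset K^0$. If $K^{n+1}\subset K^n$, then $u^{n+1}\le u^n$ by Lemma \ref{order}, and therefore $K^{n+2}\subset K^{n+1}$. Thus $u^n$ decreases to a density $u$, and $K^n(t)$ decreases to a compact set $K(t)$. By dominated convergence, $(u,K)$ satisfies \eqref{int}. Clearly $\mathcal R[u]\subset K$.

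Conversely, let $x\in K(t)$. For each $n$ there is a $u^n$-admissible path from $K_0$ to $x$ on $[0,t]$. It is also $u^k$-admissible for $k\le n$. A subsequence of these paths converges uniformly, and the limit satisfies \eqref{adm} for every $u^k$. Letting $k\to\infty$, we see that the limit is $u$-admissible. So $x\in\mathcal R[u](t)$.
\end{proof}

\subsection{Comparison and uniqueness}
Let $v$ be a density and let $L(t)$ be an increasing family of compact sets. We call $(v,L)$ an \emph{upper solution} if the following two conditions hold.
\begin{itemize}
\item For every $x$, we have $v_t\ge\cN[v]$ for almost every $t$ with $x\in L(t)$.
\item Every $v$-admissible path with $\gamma(s)\in L(s)$ satisfies $\gamma(t)\in L(t)$ for $t\ge s$.
\end{itemize}

\begin{lemma}\label{comp}
Let $(u,K)$ be a solution and $(v,L)$ an upper solution on $[0,t_1]$, and let $\delta>0$. If
\[
K(t)+\bB_\delta\subset L(t),\qquad u(t,\cdot-e)\le v(t,\cdot)\ \mbox{ for all }|e|\le\delta
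\]
hold at $t=0$, then they hold for all $t\in[0,t_1]$.
\end{lemma}
\begin{proof}
For $0\le\rho\le\delta$, let $P(t,\rho)$ be the statement that $K(s)+\bB_\rho\subset L(s)$ for all $s\le t$. By Lemma \ref{order}, $P(t,\rho)$ implies $u(s,\cdot-e)\le v(s,\cdot)$ for $s\le t$ and $|e|\le\rho$.

Assume $P(t,\rho)$ and let $h>0$. Since $H[u]$ and $H[v]$ are Lipschitz in time, there is $C$, independent of $t,\rho,h$, such that
\begin{equation}\label{near}
Z[u](\sigma,z)\subset Z[v](\sigma,z+e)+\bB_{Ch}\qquad\mbox{for }\sigma\in[t,t+h],\ |e|\le\rho .
\end{equation}
Let $s\in[t,t+h]$, let $\gamma$ be a $u$-admissible path on $[0,s]$ starting in $K_0$, and let $|e|\le\rho-2Ch^2$. Write $\Pi_Z$ for the nearest point projection onto a convex set $Z$. By Carath\'eodory's existence theorem, the problem
\[
\tilde\gamma'(\sigma)=\Pi_{Z[v](\sigma,\tilde\gamma(\sigma))}\,\gamma'(\sigma),\qquad\tilde\gamma(s)=\gamma(s)+e
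\]
has a solution on $[t,s]$. This solution is $v$-admissible.

By \eqref{near}, $|\tilde\gamma'-\gamma'|\le Ch$ as long as $|\tilde\gamma-\gamma|\le\rho$. So the latter inequality holds on all of $[t,s]$. Hence $\tilde\gamma(t)\in K(t)+\bB_\rho\subset L(t)$, and therefore $\gamma(s)+e\in L(s)$. We have shown that $P(t,\rho)$ implies $P(t+h,\rho-2Ch^2)$, provided that $\rho\ge2Ch^2$.

Taking $h=t_1/n$ with $n$ large, we obtain $P(t_1,\delta-2Ct_1^2/n)$. Letting $n\to\infty$ gives $P(t_1,\delta)$.
\end{proof}

\begin{lemma}\label{shift}
Let $(u,K)$ and $(v,L)$ be solutions with the same initial data, and let $t_1>0$. There are $\kappa,C>0$ such that for all small $\tau>0$, all $t\le t_1$ and all $|e|\le\kappa\tau$,
\[
K(t)+\bB_{\kappa\tau}\subset L(t+C\tau),\qquad u(t,\cdot-e)\le v(t,\cdot)+C\tau .
\]
\end{lemma}
\begin{proof}
By {\bf (I)}, there is $r\le r_*$ such that $K_0$ is a union of balls $\bB(y,r)$ with $B(y,r)\subset\Omega_0$. On the concentric balls of radius $r/2$, the function $u_0$ has a positive lower bound. Since $e^{bt}v$ is nondecreasing in $t$, \eqref{push} gives $c,\tau_0>0$ such that
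\[
K_0+\bB_{c\tau}\subset L(\tau),\qquad J*v(\tau,\cdot)\ge c\ \mbox{ on }K_0+\bB_{c\tau_0}\qquad(0\le\tau\le\tau_0).
\]
Choose $\kappa>0$ with $\kappa\le c/2$ and $\kappa\operatorname{Lip}(u_0)\le dc/2$. If $|e|\le\kappa\tau$ and $u_0(x-e)>0$, then $x\in L(\tau/2)$. Hence $(e^{bt}v)_t\ge dc$ at $x$ for $t\in(\tau/2,\tau)$, and
\begin{equation}\label{start}
e^{b\tau}v(\tau,x)\ge u_0(x)+dc\tau/2\ge u_0(x-e).
\end{equation}

Now define
\[
\omega(t):=1+(e^{b\tau}-1)e^{2bt},\qquad\sigma(t):=\tau+\int_0^t\omega,\qquad\tilde v(t,x):=\omega(t)v(\sigma(t),x).
\]
We take $\tau$ so small that $\omega\le2$ on $[0,t_1]$. Since $Z[\tilde v](t,\cdot)=\sigma'(t)Z[v](\sigma(t),\cdot)$, the $\tilde v$-admissible paths are reparametrized $v$-admissible paths. For $x\in L(\sigma(t))$, \eqref{sub} gives
\[
\tilde v_t-\cN[\tilde v]\ge\omega'v+(\omega^2-\omega)\cN[v]\ge\big(\omega'-b\omega(\omega-1)\big)v\ge0 .
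\]
So $(\tilde v,L\circ\sigma)$ is an upper solution. By \eqref{start}, Lemma \ref{comp} applies with $\delta=\kappa\tau$. The conclusion follows, because $\omega-1$ and $\sigma(t)-t$ are $O(\tau)$ and $v$ is Lipschitz in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence is Lemma \ref{exist}. Letting $\tau\to0$ in Lemma \ref{shift} gives $u\le v$ and $K\subset L$. Exchanging the two solutions gives uniqueness. Taking $(v,L)=(u,K)$ in the same lemma shows that $u$ is Lipschitz in $x$. It also shows that $T(x+e)\le T(x)+C|e|$ when $T(x)\le t_1$ and $|e|$ is small. So $\{T<\infty\}$ is open and $T$ is locally Lipschitz on it.

If $T(x)=t>0$, an admissible path reaching $x$ at time $t$ lies in $\Omega(t)$ at earlier times. Thus $K(t)=\overline{\Omega(t)}$ and $\partial\Omega(t)=\{T=t\}$. By \eqref{int}, $u(t,\cdot)=0$ outside $\Omega(t)$.

To prove positivity inside, let $T(x)=t_0<\infty$ and join $K_0$ to $x$ by a path in $K(t_0)$. If $u(s,x')>0$ for all $s>t_0$, then $J*u(s,\cdot)>0$ on $\bB(x',r_*)$ for these $s$. Hence $u(s,\cdot)>0$ on $\bB(x',r_*)\cap K(t_0)$ for $s>t_0$. Starting from a point of $\Omega_0$ and following the path, we reach $x$ in finitely many steps.

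Finally, suppose that $T$ is differentiable at $z$ and $t=T(z)\in(0,\infty)$. For $q\in Z[u](t,z)$, solve $\gamma'=\Pi_{Z[u](s,\gamma)}q$ with $\gamma(t)=z$. Then $T(\gamma(s))\le s$ for $s>t$, so $q\cdot\nabla T(z)\le1$. On the other hand, take an admissible path from $K_0$ with $\gamma(t)=z$. As $s\uparrow t$, a subsequence of $(z-\gamma(s))/(t-s)$ converges to some $q\in Z[u](t,z)$. Since $T(\gamma(s))\le s$, this $q$ satisfies $q\cdot\nabla T(z)\ge1$. Therefore
\begin{equation}\label{eik}
H[u](T(z),z,\nabla T(z))=1,
\end{equation}
which is the boundary law.
\end{proof}

We end this section with a local form of \eqref{flux} that does not require the range to be convex.

\begin{lemma}\label{vol}
For every ball $B$ and $0\le t_1<t_2$,
\[
\big|B\cap(K(t_2)\setminus K(t_1))\big|\ge\mu\int_{t_1}^{t_2}\int_B\int_{B\setminus K(s)}J(x-y)u(s,x)\,dy\,dx\,ds .
\]
\end{lemma}
\begin{proof}
The function $S:=\min\{\max\{T,t_1\},t_2\}$ is Lipschitz on $\R^N$, and $\nabla S=0$ almost everywhere outside $\{t_1<T<t_2\}$. By \eqref{eik}, the left side is at least $\int_BH[u](S(z),z,\nabla S(z))dz$. We insert \eqref{H}, substitute $z=x+\theta y$, and keep only the pairs with $x,x+y\in B$. For these pairs $z\in B$, so we get the lower bound
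\[
\mu\iint_{x,\,x+y\in B}J(y)\int_0^1\Big(\frac{d}{d\theta}S(x+\theta y)\Big)_+u\big(S(x+\theta y),x\big)\,d\theta\,dy\,dx .
\]
The inner integral is at least $\big(\int_{S(x)}^{S(x+y)}u(s,x)ds\big)_+$. If $s\in(t_1,t_2)$, $u(s,x)>0$ and $x+y\notin K(s)$, then $S(x)<s<S(x+y)$. The lemma follows.
\end{proof}

\section{Spreading-vanishing dichotomy for \eqref{main}}

Let $D$ be compact with $|D|>0$. Convolution with $J$, restricted to $D$, is a compact self-adjoint operator on $L^2(D)$ with a nonnegative kernel. Its largest eigenvalue is positive. It has a nonnegative eigenfunction, which is continuous on $D$ and attains $\lambda_1(D)$. We extend such eigenfunctions by zero. For $D=\bB_R$ this eigenvalue tends to $1$ as $R\to\infty$, because
\begin{equation}\label{bigball}
|B_R|^{-1}\int_{B_R}J*\mathbf 1_{B_R}\to1 .
\end{equation}

\begin{lemma}\label{recover}
For each $\theta\in(0,1)$ there is $R_\theta>0$ with the following property. Given $a_0>0$, there is $t_\theta=t_\theta(a_0)$ such that
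\[
u(t_0,\cdot)\ge a_0\mbox{ on }\bB(x,R_\theta)\quad\mbox{implies}\quad u(t,x)\ge\theta\mbox{ for all }t\ge t_0+t_\theta .
\]
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ with $d\epsilon\theta<f(\theta)$. A translate of a normalized eigenfunction on a large ball gives a function $\chi$, supported in some $\bB_{R_\theta}$, with $0\le\chi\le\chi(0)=1$ and $J*\chi\ge(1-\epsilon)\chi$. Let $a'=f(a)-d\epsilon a$ with $a(0)=a_0$. Then $a(t)\ge\theta$ for all large $t$. Since $f(a\chi)\ge\chi f(a)$, we have $(a\chi)_t\le\cN[a\chi]$. Lemma \ref{order} now gives $u(t_0+t,\cdot)\ge a(t)\chi(\cdot-x)$.
\end{proof}

\begin{lemma}\label{spread}
If $\lambda_1(K(t_0))>0$ for some $t_0$, then spreading happens.
\end{lemma}
\begin{proof}
We may assume $t_0>0$. Let $\chi$ be the eigenfunction on $K(t_0)$. For small $a>0$ we have $\cN[a\chi]\ge0$ and $u(t_0+1,\cdot)\ge a\chi$. So $u\ge a\chi$ for all $t\ge t_0+1$.

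Let $P$ be the set of points having a neighbourhood on which $u$ has a positive lower bound for all large $t$. Since $K(t_0)=\overline{\Omega(t_0)}$, the function $\chi$ is bounded away from zero on some ball. So $P\ne\emptyset$. If $y\in P$, then \eqref{push} shows that, for all large $t$, we have $\bB(y,2r_*)\subset K(t)$ and $u_t\ge dc-bu$ on this ball. Hence $B(y,2r_*)\subset P$. It follows that $P=\R^N$. Lemma \ref{recover} and \eqref{bound} then give $u\to1$ locally uniformly.
\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{subcrit}
\lambda_1(K(t))\le0\quad\mbox{for all }t\ge0 .
\end{equation}
Testing with $\mathbf 1_{K_0}$ shows that $d_0:=d-f'(0)>0$. We put
\[
K_\infty:=\bigcup_{t\ge0}K(t),\qquad U(x):=\int_0^\infty u(t,x)dt,\qquad Q(x):=d\int_0^{T(x)}J*u(t,x)\,dt .
\]
Thus $Q(x)$ is the population that has landed at $x$ before $x$ joins the range. By \eqref{int} and \eqref{sub}, we have $u_t\le dJ*u-d_0u$ on $\R^N$, so that
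\begin{equation}\label{duh}
u(t,x)\le e^{-d_0t}u_0(x)+d\int_0^te^{-d_0(t-s)}J*u(s,x)ds .
\end{equation}

\begin{lemma}\label{L3}
If \eqref{subcrit} holds, then $U\in L^3(\R^N)$.
\end{lemma}
\begin{proof}
Write $r=r_*$ and $\alpha(x):=\int_{B(x,r)}U\in[0,\infty]$. The constants $c,C$ below do not depend on $x$ or $\beta$.

\emph{Step 1. The range leaves room in every large ball.}
By \eqref{bigball}, there is $R_1$ such that $\int\mathbf 1_D\cL\mathbf 1_D>0$ for $D=B_{R_1}$. The same then holds for every $D\subset B_{R_1}$ that omits a sufficiently small measure. By \eqref{subcrit}, the measure of $B(x,R_1)\setminus K_\infty$ has a positive lower bound independent of $x$. Covering $B(x,R_1)$ by a fixed number of small balls, we find $\eta\in(0,|B_r|/2]$ such that
\begin{equation}\label{room}
\mbox{every ball $B(x,R_1)$ contains a point $x_*$ with }\ |B(x_*,4r)\setminus K_\infty|\ge\eta .
\end{equation}

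\emph{Step 2. A local alternative.}
Let $y\in K(s)$. We integrate $u_t\ge dJ*u-bu$ over $(s,\infty)$, noting that $\liminf_{t\to\infty}u(t,y)=0$ if $U(y)<\infty$. This gives
\begin{equation}\label{Ulow}
bU(y)\ge d\int_s^\infty J*u(t,y)dt .
\end{equation}
Let $\beta$ be a finite number with $0<\beta\le\alpha(x)$. Choose $t_1<t_2$ with $\int_0^{t_i}\int_{B(x,r)}u=i\beta/3$ for $i=1,2$. Put $B=B(x,4r)$ and $m(t)=|B\setminus K(t)|$. Since $J\ge c_J$ on $\bB_{8r}$, Lemma \ref{vol}, \eqref{Ulow} and the definition of $Q$ give, respectively,
\begin{equation}\label{three}
\begin{gathered}
m(t_1)-m(t_2)\ge c\beta\,m(t_2),\\
U\ge c\beta\ \mbox{ on }B\cap K(t_2),\qquad Q\ge c\beta\ \mbox{ on }B\cap(K(t_2)\setminus K(t_1)).
\end{gathered}
\end{equation}
If $m(t_1)\ge\eta$, the first inequality gives $m(t_1)-m(t_2)\ge c\min\{\beta,1\}$, and so
\begin{equation}\label{A}
\int_{B(x,4r)\cap K_\infty}QU\ge c\beta^2\min\{\beta,1\}.
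\end{equation}
If $m(t_1)<\eta$, then $K(t_1)$ fills at least half of each ball of radius $r$ in $B$. Hence, for some $c_1\in(0,1]$,
\begin{equation}\label{B}
|B(x,4r)\setminus K_\infty|<\eta\qquad\mbox{and}\qquad\alpha\ge c_1\beta\ \mbox{ on }\bB(x,3r).
\end{equation}

We claim that $\alpha$ is finite everywhere. If $\alpha(x)=\infty$, then letting $\beta\to\infty$ in \eqref{three} gives $|B\setminus K_\infty|=0$. By \eqref{Ulow}, $U=\infty$ on $B\cap K_\infty$, so $\alpha=\infty$ on $\bB(x,3r)$. Repeating this shows that the complement of $K_\infty$ is a null set, contrary to \eqref{room}.

\emph{Step 3. An energy inequality.}
Let $U_t^*(x):=\int_0^tu(s,x)ds$. For $x\in K(t)$, \eqref{int} and \eqref{sub} give
\[
u(t,x)-u_0(x)\le\int_{T(x)}^t\cL u(s,x)\,ds=\cL U_t^*(x)-Q(x).
\]
We multiply by $U_t^*$, which vanishes outside $K(t)$, and integrate. By \eqref{subcrit}, we obtain $\int_{K(t)}QU_t^*\le\int u_0U_t^*$. Letting $t\to\infty$ and using that $\alpha$ is finite, we get
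\begin{equation}\label{energy}
\int_{K_\infty}QU\le\int u_0U<\infty .
\end{equation}

\emph{Step 4. Conclusion.}
Suppose $\alpha(x)>0$. Join $x$ to the point $x_*$ of \eqref{room} by points $x_0=x,\dots,x_k=x_*$ in $B(x,R_1)$. We can do so with $|x_{i+1}-x_i|\le3r$ and with $k$ bounded independently of $x$. We apply Step 2 at $x_i$ with $\beta=c_1^i\alpha(x)$, for $i=0,1,\dots$, as long as \eqref{B} holds. Since \eqref{B} fails at $x_*$, \eqref{A} must hold at one of these points. Thus
\[
\alpha(x)^2\min\{\alpha(x),1\}\le C\int_{B(x,R_1+4r)\cap K_\infty}QU .
\]
By \eqref{energy}, $\alpha$ is bounded. Integrating in $x$ then gives $\alpha\in L^3$.

For $R\ge0$ put $\bar J_R(x):=\bar J((|x|-R)_+)$, which belongs to $L^1\cap L^\infty$. We have $J*U\le|B_r|^{-1}\bar J_r*\alpha$. Also \eqref{duh} gives $d_0U\le u_0+dJ*U$. So $U\in L^3$ by Young's inequality.
\end{proof}

\begin{lemma}\label{vanish}
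If \eqref{subcrit} holds, then vanishing happens.
\end{lemma}
\begin{proof}
By \eqref{duh},
\[
S_R(z):=\int_0^\infty\sup_{\bB(z,R)}u(t,\cdot)\,dt\le\frac1{d_0}\Big(\sup_{\bB(z,R)}u_0+d\,\bar J_R*U(z)\Big).
\]
Since $\bar J_R\in L^{3/2}$ and $U\in L^3$, $S_R(z)$ is finite and tends to $0$ as $|z|\to\infty$.

Suppose that $K_\infty$ is unbounded. Choose $t$ so that $\rho:=\max_{K(t)}|x|$ is large, and take an admissible path from $K_0$ to a point of $K(t)$ with $|x|=\rho$. Let $\gamma$ be the part of this path after its last visit to $\bB_{\rho/2}$. Its length $\ell$ is at least $\rho/2$, and
\[
|\gamma'(s)|\le\mu\int_{|w|\le2\rho}|w|G(w)u(s,\gamma(s)-w)dw .
\]
We integrate in $s$ and split the $w$-integral at $|w|=R$, where $R$ is to be chosen.

For a shell $\sigma<|w|\le2\sigma$ with $\sigma=2^jR\le2\rho$, we cut $\gamma$ into at most $\ell/\sigma+1$ arcs of length at most $\sigma$. By \eqref{G} and H\"older's inequality, an arc starting at $z$ contributes at most
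\[
C\sigma^{1-N}\int_{B(z,3\sigma)}U\le C\sigma^{1-N/3}.
\]
Since $\sigma\le4\ell$, the shell contributes at most $C\ell\sigma^{-N/3}$. All the shells together contribute at most $C\ell R^{-N/3}$. We fix $R$, independently of $\rho$, so that this is at most $\ell/4$.

For $|w|\le R$, we cut $\gamma$ into at most $\ell+1$ arcs of length at most $1$. By \eqref{G}, an arc starting at $z$ contributes at most $\mu RS_{R+1}(z)$. As $|z|\ge\rho/2$, this is at most $1/4$ when $\rho$ is large.

Altogether $\ell\le\ell/4+(\ell+1)/4$, which is false for large $\rho$. So $K_\infty\subset\bB_{R'}$ for some $R'$. Then $\int_0^\infty\|u(t,\cdot)\|_\infty dt=S_{R'}(0)<\infty$. The integrand is uniformly Lipschitz in $t$, so it tends to $0$.
\end{proof}

Theorem \ref{thm2} follows from Lemmas \ref{spread} and \ref{vanish}. Its last sentence follows by testing with $\mathbf 1_{K_0}$, or from \eqref{bigball}.

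We note that vanishing does occur. Suppose that $d>f'(0)$ and $K_0\subset\bB_\rho$, where $d\|J\|_\infty|B_{2\rho}|\le d_0/2$. As long as $K(t)\subset\bB_{2\rho}$, we have $\|u(t,\cdot)\|_\infty\le e^{-d_0t/2}\|u_0\|_\infty$. By \eqref{speed}, this inclusion holds for all $t$ if $8\mu\|u_0\|_\infty<d_0$.

\section{Spreading shape and accelerating spreading of \eqref{main}}

In this section we assume that spreading happens, and we prove Theorem \ref{thm3}. All profiles are extended by zero to $(0,\infty)$. For a bounded profile $\phi\ge0$ and $\Phi(x):=\phi(x\cdot e)$, Fubini's theorem gives
\begin{equation}\label{planar}
J*\Phi(x)=J_e*\phi(x\cdot e),\qquad H[\Phi](0,e)=\mu\int_{-\infty}^0\int_0^\infty J_e(r-s)\phi(r)\,ds\,dr .
\end{equation}
Here and below we omit the time variable of $H$ for functions independent of $t$. Thus the semi-waves of Proposition \ref{prop}(a) generate planar solutions of \eqref{main}.

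\begin{lemma}\label{upper}
If $c_0(e)<\infty$, then $\limsup_{t\to\infty}t^{-1}\max_{x\in K(t)}x\cdot e\le c_0(e)$.
\end{lemma}
\begin{proof}
Let $(c,\phi)$ be the semi-wave for $J_e$, and let $\epsilon>0$. By \eqref{bound}, there is $t_0$ with $u(t_0,\cdot)\le1+\epsilon/2$. Define
\[
\overline h(t):=h_1+(1+2\epsilon)c(t-t_0),\qquad\overline u(t,x):=(1+\epsilon)\phi(x\cdot e-\overline h(t)).
\]
For large $h_1$ we have $u(t_0,\cdot)\le\overline u(t_0,\cdot)$ and $K(t_0)\subset\{x\cdot e<h_1\}$. By \eqref{sw}, \eqref{sub} and \eqref{planar}, $\overline u_t\ge\cN[\overline u]$ in $\{x\cdot e<\overline h(t)\}$.

Suppose that there is a first time $t^*>t_0$ at which $K(t^*)$ contains a point $z$ with $z\cdot e=\overline h(t^*)$. By Lemma \ref{order}, $u\le\overline u$ on $[t_0,t^*]$. Hence $H[u](t^*,z,e)\le(1+\epsilon)c$. Let $\gamma$ be an admissible path from $K_0$ with $\gamma(t^*)=z$. By continuity of $H[u]$, we have $\gamma'\cdot e<\overline h'$ shortly before $t^*$. So $\gamma\cdot e>\overline h$ at such times, which contradicts the choice of $t^*$.

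Therefore $K(t)\subset\{x\cdot e<\overline h(t)\}$ for all $t\ge t_0$. It remains to let $\epsilon\to0$.
\end{proof}

For the lower bound, we bend a semi-wave around a large ball. The ball advances near one direction and retreats quickly in all others, so a single profile is enough.

\begin{lemma}\label{lower}
Let $e_0\in\Sph$ and $0<c<c_0(e_0)$. There are an open neighbourhood $O$ of $e_0$ in $\Sph$ and constants $\theta\in(1/2,1)$, $\Lambda>c$ and $R_0>M_0>0$ with the following property. Suppose that $e\in O$ and $u(t_0,\cdot)\ge\theta$ on $\bB(y,R)$. If $t\ge0$ and $R(t):=R-(\Lambda-c)t\ge R_0$, then
\[
u(t_0+t,\cdot)\ge1/2\quad\mbox{on }\bB\big(y+\Lambda te,\,R(t)-M_0\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1. The profile.}
In either case of Proposition \ref{prop}, we obtain a solution $(c',\phi)$ of \eqref{sw} with $c'>c$ and $1/2<\phi(-\infty)\le1$. Its kernel satisfies $j\le J_{e_0}$ and $j(0)>0$. By the equation, $\phi'$ has a limit at $-\infty$, and this limit must be $0$.

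We check that $\phi'<0$ on $(-\infty,0]$. At the origin, $c'\phi'(0)=-d\,j*\phi(0)<0$. On $(-\infty,0)$ the equation shows that $\phi\in C^2$ and
\[
c'\phi''=(d-f'(\phi))\phi'-d\,j*\phi' .
\]
At a zero of $\phi'$ we would have $\phi''=0$, and hence $j*\phi'=0$. This is impossible, because $j(0)>0$ and $\phi$ is strictly decreasing.

Put $\psi=(1-\epsilon)\phi$, where $\epsilon>0$ is so small that $(1-\epsilon)c'>c$ and $\theta:=\psi(-\infty)>1/2$. Then $\theta<1$, and by {\bf (f)},
\begin{equation}\label{psi}
\begin{gathered}
dJ_{e_0}*\psi-d\psi+f(\psi)\ge c'|\psi'|\quad\mbox{on }(-\infty,0],\\
\mu\int_{-\infty}^0\int_0^\infty J_{e_0}(r-s)\psi(r)\,ds\,dr>c .
\end{gathered}
\end{equation}

\emph{Step 2. Bending the profile.}
Let $\Psi_R(x):=\psi(|x|-R)$, and write $x=(R+r)\nu$ with $\nu\in\Sph$. For $r\le-M_0$,
\[
\cN[\Psi_R](x)\ge d\Big(\psi(-M_0/2)\int_{B_{M_0/2}}J-\theta\Big)+f(\psi(r)).
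\]
As $M_0\to\infty$, the right side tends to $f(\theta)>0$ and $\psi'(r)$ tends to $0$, uniformly in $r\le-M_0$. So we can fix $M_0$ with $\psi(-M_0)\ge1/2$ such that
\begin{equation}\label{ineq}
\cN[\Psi_R]\big((R+r)\nu\big)\ge c|\psi'(r)|
\end{equation}
for all $r\le-M_0$, all $R>M_0$ and all $\nu$. Put $m_0:=\min_{[-M_0,0]}|\psi'|>0$.

Now let $R\to\infty$ and $\nu\to e_0$. By dominated convergence, $J*\Psi_R((R+r)\nu)\to J_{e_0}*\psi(r)$ uniformly for $r\in[-M_0,0]$. By Fatou's lemma, \eqref{planar} and \eqref{psi}, we have $\liminf H[\Psi_R](R\nu,\nu)>c$. Since $(c'-c)m_0>0$, there are $R_0>M_0$ and $\eta>0$ such that
\begin{equation}\label{good}
\eqref{ineq}\mbox{ holds for }r\in[-M_0,0]\quad\mbox{and}\quad H[\Psi_R](R\nu,\nu)>c
\end{equation}
whenever $R\ge R_0$ and $|\nu-e_0|\le2\eta$.

\emph{Step 3. The moving ball.}
Let $O:=\{e\in\Sph:|e-e_0|<\eta\}$, and choose $\Lambda>c$ with $c-\Lambda\eta^2/2\le-d/m_0$. For $e\in O$ define
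\[
y(t):=y+\Lambda te,\qquad B(t):=\bB(y(t),R(t)),\qquad\underline u(t,x):=\Psi_{R(t)}(x-y(t)).
\]
We consider only times with $R(t)\ge R_0$. The normal velocity of $B(t)$ in direction $\nu$ is $V(\nu)=c-\Lambda(1-\nu\cdot e)\le c$. At $x=y(t)+(R(t)+r)\nu$ with $-R(t)<r<0$, we have $\underline u_t=V(\nu)|\psi'(r)|$.

If $|\nu-e_0|>2\eta$, then $1-\nu\cdot e>\eta^2/2$, and so $V(\nu)\le-d/m_0$. For such $\nu$ and $r\in[-M_0,0)$ we get $\underline u_t\le-d\le\cN[\underline u]$. In all other cases we use \eqref{ineq} and \eqref{good}. We conclude that
\[
\underline u_t\le\cN[\underline u]\ \mbox{ inside }B(t)\setminus\{y(t)\},\qquad H[\underline u](t,\cdot,\nu)>V(\nu)\ \mbox{ on }\partial B(t).
\]

Let $t^*$ be the largest time such that $B(s)\subset K(t_0+s)$ for all $s\le t^*$. By Lemma \ref{order}, $u(t_0+s,\cdot)\ge\underline u(s,\cdot)$ for $s\le t^*$. Hence $H[u]>V$ on $\partial B(t^*)$ at time $t_0+t^*$. By continuity this strict inequality persists for a short time, and then so does the inclusion, by Lemma \ref{ball}. So $t^*$ is the end of the time interval under consideration. The lemma follows, since $\psi\ge1/2$ on $(-\infty,-M_0]$.
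\end{proof}

We write $h_D(e):=\max_{x\in D}x\cdot e$ for the support function of a compact convex set $D$.

\begin{lemma}\label{iter}
Let $D=D_0+\bB_\rho$, where $\rho>0$ and $D_0$ is compact, convex and contains $0$. Suppose that $\Sph$ is covered by finitely many neighbourhoods $O_i$ as in Lemma \ref{lower}, with speeds $c_i>\sup_{O_i}h_D$. Then $\sup_{x\in t\mathcal C}|u(t,x)-1|\to0$ for every compact $\mathcal C\subset\operatorname{int}D$.
\end{lemma}
\begin{proof}
Fix any $\theta<1$ that exceeds all the constants $\theta_i$ of Lemma \ref{lower}. Take $R_\theta$ and $t_\theta=t_\theta(1/2)$ from Lemma \ref{recover}, and set
\[
A(t):=\{x:\ u(s,x)\ge\theta\mbox{ for all }s\ge t\},\qquad\epsilon_0:=\min_i\big(c_i-\sup_{O_i}h_D\big).
\]
Let $\kappa>0$ be any number so small that $\kappa\max_i\Lambda_i\le\rho/2$ and $\kappa\max_{q\in D}|q|^2\le\rho\epsilon_0/2$. We claim that there is $s_0$ such that, for $s\ge s_0$,
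\begin{equation}\label{step}
sD\subset A(t)\quad\mbox{implies}\quad(1+\kappa)sD\subset A(t+\kappa s).
\end{equation}

Let $x\in(1+\kappa)sD\setminus sD$. Then $x=(s+\tau)q$ with $q\in\partial D$ and $0<\tau\le\kappa s$. We can write $q=q_0+\rho e$ with $q_0\in D_0$, $e\in\Sph$ and $q\cdot e=h_D(e)$. Choose $i$ with $e\in O_i$, and drop the index $i$. We apply Lemma \ref{lower} to the ball $\bB(sq_0,s\rho)\subset sD$, over the time $t':=\kappa s-t_\theta$.

Put $a:=s\rho-\Lambda t'\ge s\rho/2$. The new centre is $y'=sq_0+\Lambda t'e$, and the new radius is $R'=a+ct'$. For large $s$ we have $t'\ge0$ and $R'\ge R_0$. Moreover $x-y'=ae+\tau q$, so
\[
|x-y'|\le a+\tau h_D(e)+\frac{\tau^2|q|^2}{2a}.
\]
It follows that
\[
R'-|x-y'|\ge\kappa s\Big(c-h_D(e)-\frac{\kappa|q|^2}{\rho}\Big)-ct_\theta\ge\frac{\kappa\epsilon_0}{2}s-ct_\theta\ge M_0+R_\theta
\]
for large $s$. Thus $u(t+t',\cdot)\ge1/2$ on $\bB(x,R_\theta)$. By Lemma \ref{recover}, $x\in A(t+\kappa s)$. This proves \eqref{step}.

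Since spreading happens, $s_0D\subset A(t_0)$ for some $t_0$. By induction, $s_nD\subset A(t_0+s_n-s_0)$ for $s_n=(1+\kappa)^ns_0$. Hence
\[
(1+\kappa)^{-1}(t-t_0)D\subset A(t)\qquad\mbox{for }t\ge t_0 .
\]
If $\kappa$ is small, the left side contains $t\mathcal C$ for all large $t$. As $\theta$ can be taken arbitrarily close to $1$, the lemma follows from \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Lemma \ref{lower} at each $e_0$ with $c=\min\{1,c_0(e_0)/2\}$, and take a finite subcover of $\Sph$. Then Lemma \ref{iter} applies to $D=\bB_\rho$ for some $\rho>0$. By Lemma \ref{upper}, $c_0(e)\ge\rho$ for all $e$. So $0\in\operatorname{int}W$.

(i) There is nothing to prove if $E=\{0\}$. Otherwise, the boundary of $(1+\epsilon)W_0$ in $E$ is compact and disjoint from $W$. So it is covered by finitely many half-spaces $\{x\cdot e_k>c_0(e_k)+\delta\}$, with $e_k\in E\cap\Sph$ and $\delta>0$. The intersection $P$ of their complements is convex, contains $0$ and is invariant under translations in $E^\perp$. Hence $P\subset(1+\epsilon)W$. By Lemma \ref{upper}, $K(t)\subset tP$ for large $t$.

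(ii) Let $D_0$ be the convex hull of $\mathcal C\cup\{0\}$. Choose $\rho>0$ so that $D=D_0+\bB_\rho\subset\operatorname{int}W$. Then $h_D<c_0$ on $\Sph$. For each $e_0$, apply Lemma \ref{lower} with some $c\in(h_D(e_0),c_0(e_0))$, and shrink $O$ so that $\sup_Oh_D<c$. We take a finite subcover and apply Lemma \ref{iter}.
\end{proof}

\section{The case of a radial kernel}

We first check that our solution is the known one in the symmetric cases. Suppose that $N\ge2$, that $J$ and $u_0$ are radial, and that $\Omega_0$ is a ball centred at $0$. By uniqueness, $u$ and $K(t)$ are invariant under rotations. The set $K(t)$ is connected and contains $0$, so $K(t)=\bB_{h(t)}$.

By \eqref{speed} and Theorem \ref{thm1}, both $h$ and its inverse are locally Lipschitz. Hence \eqref{eik} gives $h'(t)=H[u](t,h(t)\nu,\nu)$ for almost every $t$. The right side is continuous, so $h\in C^1$, and \eqref{flux} turns this equation into \eqref{lawrad}. Thus $(u,h)$ is the solution studied in \cite{DN1,DN2}. In the same way, for $N=1$ and an interval $\Omega_0$ we obtain the solution of \cite{CDLL}.

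For a radial kernel and general data, $c_0$ is constant, so $W$ is a ball or $\R^N$. In this case Theorem \ref{thm3} can be sharpened.

\begin{theorem}\label{thm4}
Let $J$ be radial. Let $(u,K)$ be any spreading solution, and let $(v,\bB_h)$ be a spreading radial solution. Suppose that both initial densities are less than $1$. Then there is $t_0>0$ such that
\[
\bB_{h(t-t_0)}\subset K(t)\subset\bB_{h(t+t_0)}\qquad\mbox{for }t\ge t_0 .
\]
If moreover $\int|y|J(y)dy<\infty$, then $\big||x|-h(t)\big|\le C$ for all $x\in\partial\Omega(t)$ and $t>0$.
\end{theorem}
\begin{proof}
Both densities tend to $1$ locally uniformly. So, for large $t_0$, each solution at time $t_0$ dominates the initial data of the other one in the sense of Lemma \ref{comp}, with $\delta=1$. A time shift of a solution is an upper solution, and the inclusions follow.

If the first moment is finite, then \eqref{H} gives $0\le h'\le\mu\int|y|J(y)dy$. A point of $\partial\Omega(t)$ lies in $K(t)\setminus K(t-1)$. So for $t\ge t_0+1$ its modulus lies between $h(t-t_0-1)$ and $h(t+t_0)$. For smaller $t$ the bound is clear.
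\end{proof}

Under these hypotheses, the estimates for $h(t)$ in \cite{DN2}, both for the delay behind $c_0t$ and for the rate of acceleration, therefore carry over to free boundaries without symmetry.

\end{document}
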